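\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{{}^a\mathrm{HF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ld}{{\leq d}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}

\title[Translation and the Finite Degree Closure]
{Translates of Independent Sets and the Finite Degree Zariski Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree $d$ closure of a set $Y\subset\F_q^n$ consists of the common zeros of the polynomials of degree at most $d$ that vanish on $Y$. Nie and Wang bounded its size using monomial orders and the FKG inequality. We prove their bound, for all $q$, $n$ and $d$, by counting the points of the closure in the translates of a single set. The only tool is elementary linear algebra. The same count proves their bound with multiplicities, and together with Newton interpolation it covers product sets over any field.
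\end{abstract}

\maketitle

\section{Introduction}

Many arguments in the polynomial method, Dvir's solution of the finite field Kakeya problem \cite{dvir} among them, show that a low degree polynomial which vanishes on one set has to vanish on a larger one. Nie and Wang \cite{nie-wang} studied how much larger the second set can be. For a field $k$ and $Y\subset k^n$, they defined the degree $d$ closure
\[
\cl_d(Y)=\{x\in k^n \mid P(x)=0 \text{ whenever } \deg P\leq d \text{ and } P|_Y=0\}.
\]
Write $\HF(X,d)$ for the dimension of the space of functions on $X$ given by polynomials of degree at most $d$. Their main result is the following.

\begin{introtheorem}[{\cite[Theorem 5.6]{nie-wang}}]
For every $Y\subset\F_q^n$ and every $d\geq0$,
\[
\HF(\F_q^n,d)\,|\cl_d(Y)|\leq q^n|Y|.
\]
\end{introtheorem}

We give a proof that fits in a paragraph. Attach to each point $x$ the linear form $P\mapsto P(x)$ on the polynomials of degree at most $d$. Choose a set $B$ of $\HF(\F_q^n,d)$ points whose forms are linearly independent. Translation preserves degrees, so the forms of each translate $B+t$ are independent too. The forms of $\cl_d(Y)$ lie in the span of the forms of $Y$, so for each of the $q^n$ values of $t$, the set $B+t$ contains at most $|Y|$ points of $\cl_d(Y)$. Since every point lies in $B+t$ for exactly $|B|$ values of $t$, we get $|B|\,|\cl_d(Y)|\leq q^n|Y|$.

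By comparison, the proof in \cite{nie-wang} fixes a graded monomial order, passes to the initial ideal by Macaulay's theorem, determines the ideal of $\F_q^n$, and applies the FKG inequality to two sets of monomials. Golovnev, Guo, Hatami, Nagargoje and Yan \cite{gghny} later found the exact maximum of $|\cl_d(Y)|$ for each value of $|Y|$. This sharper result, which we do not recover, also goes through initial ideals, and then solves an extremal problem on lower sets by building on work of Beelen and Datta \cite{beelen-datta}. The argument above needs none of these steps. It does not even need a description of $B$ or a formula for its size.

The saving is greater when polynomials are required to vanish to higher order. Here Nie and Wang prove
\[
\HF^\ell(\F_q^n,d)\,|\cl_d^{\ell,m}(Y)|\leq q^n\binom{m+n-1}{n}|Y|,
\]
in notation that we recall in section \ref{multiplicity}. For this they supplement the FKG inequality with a growth theorem for Hilbert functions and a decomposition of $\N^n$ into boxes. We only have to replace values by Taylor coefficients. They also remark that both bounds extend to finite product sets over any field, and we prove these extensions as well.

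The counting principle we use is known in matroid theory. If some family of bases covers all elements equally often, then no subset has a smaller ratio of rank to size than the ground set. Matroids with the latter property, now called uniformly dense, were studied by Narayanan and Vartak \cite{narayanan-vartak}, who showed that edge-transitive graphs give examples; see Devriendt and Mulas \cite[Theorem 1.1]{devriendt-mulas}. Our point is that the theorem of Nie and Wang is an instance of this principle. Random translations were combined with the polynomial method, for a different purpose, by Ellenberg, Oberlin and Tao \cite{eot}.

For the cube $\{0,1\}^n$ over an arbitrary field, the closure bound is proved by Kopparty and Srinivasan \cite[Theorem A.1]{kopparty-srinivasan}. They also record that every Hamming ball of radius $d$ is an interpolating set for degree $d$ \cite[Lemma 3.3]{kopparty-srinivasan}, which is the Boolean case of our Lemma \ref{newton}. We quote these two results from the account in \cite{srinivasan}, and we make no claim of priority for the cube.

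The paper is arranged in the following way. No result of the papers cited above is used in the proofs.

In section \ref{hilbert-functions}, we express the affine Hilbert function in terms of independent sets of points.

In section \ref{translation}, we carry out the count over translates.

In section \ref{closure}, we deduce the bound on $\cl_d(Y)$.

In sections \ref{multiplicity} and \ref{products}, we treat multiplicities and product sets.

\section{Affine Hilbert Functions}\label{hilbert-functions}

We begin by fixing notation. Throughout, $k$ is a field, $d\geq0$ is an integer, and $\N=\{0,1,2,\dots\}$. Let $A_\ld$ be the space of polynomials in $k[x_1,\dots,x_n]$ of degree at most $d$, and let $I(X)_\ld$ be the subspace of those that vanish on a set $X\subset k^n$. The \textbf{affine Hilbert function} of $X$ is
\[
\HF(X,d)=\dim A_\ld/I(X)_\ld.
\]
Call a set $B\subset k^n$ \textbf{independent} if the linear forms $P\mapsto P(b)$ on $A_\ld$, indexed by $b\in B$, are linearly independent.

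\begin{lemma}\label{rank}
The largest size of an independent subset of $X$ is $\HF(X,d)$. In particular, $\HF(X,d)\leq|X|$.
\end{lemma}

\begin{proof}
The forms $P\mapsto P(x)$ with $x\in X$ have common kernel $I(X)_\ld$, so their span has dimension $\HF(X,d)$.
\end{proof}

\section{A Bound via Translation}\label{translation}

We now prove the inequality for which Nie and Wang use monomial orders and the FKG inequality \cite[Theorem 4.1]{nie-wang}.

\begin{theorem}\label{size-bound}
For every $X\subset\F_q^n$,
\[
\HF(\F_q^n,d)\,|X|\leq q^n\,\HF(X,d).
\]
\end{theorem}

\begin{proof}
Choose an independent set $B\subset\F_q^n$ of size $\HF(\F_q^n,d)$. Each translate $B+t$ is independent. Indeed, suppose that $\sum_{b\in B}c_bP(b+t)=0$ for all $P\in A_\ld$. Taking $P(x)=Q(x-t)$ gives $\sum_{b\in B}c_bQ(b)=0$ for all $Q\in A_\ld$, so every $c_b$ is zero.

Hence $|(B+t)\cap X|\leq\HF(X,d)$ by Lemma \ref{rank}. Each pair $(b,x)\in B\times X$ satisfies $b+t=x$ for exactly one $t$, so
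\[
|B|\,|X|=\sum_{t\in\F_q^n}|(B+t)\cap X|\leq q^n\,\HF(X,d).\qedhere
\]
\end{proof}

\section{Finite Degree Closure}\label{closure}

The main theorem follows at once, by the same last step as in \cite{nie-wang}.

\begin{theorem}\label{closure-bound}
For every $Y\subset\F_q^n$,
\[
\HF(\F_q^n,d)\,|\cl_d(Y)|\leq q^n|Y|.
\]
\end{theorem}

\begin{proof}
A polynomial in $A_\ld$ vanishes on $\cl_d(Y)$ if and only if it vanishes on $Y$. Thus $\HF(\cl_d(Y),d)=\HF(Y,d)\leq|Y|$. Now apply Theorem \ref{size-bound} to $X=\cl_d(Y)$.
\end{proof}

We remark that the only property of $A_\ld$ we have used is its invariance under translation. The same proof therefore works for any translation invariant vector space of functions on a finite abelian group.

As an illustration, we recall how Nie and Wang use the theorem to answer the question of Guth that motivated it.

\begin{corollary}
Suppose that $X\subset\F_q^n$ is a union of lines, each containing at least $q/2$ points of a set $Y\subset\F_q^n$. Then $|X|\leq 2^n\,n!\,|Y|$.
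\end{corollary}

\begin{proof}
Take $d=\floor{(q-1)/2}$, so that $d<q/2\leq d+1$. A polynomial in $A_\ld$ with more than $d$ zeros on a line vanishes on that line, so $X\subset\cl_d(Y)$. No nonzero polynomial of degree less than $q$ vanishes on $\F_q^n$, so $\HF(\F_q^n,d)=\binom{d+n}{n}\geq (q/2)^n/n!$. Theorem \ref{closure-bound} finishes the proof.
\end{proof}

\section{Multiplicity}\label{multiplicity}

We turn to vanishing of higher order, as in the method of multiplicities of Dvir, Kopparty, Saraf and Sudan \cite{dkss}. Let $\ell$ and $m$ be positive integers.

For $i\in\N^n$, put $|i|=i_1+\dots+i_n$. The \textbf{Hasse derivative} $D^iP(p)$ is the coefficient of $z_1^{i_1}\cdots z_n^{i_n}$ in $P(p+z)$. Let
\[
\Delta_m=\{i\in\N^n\mid |i|<m\},\qquad\text{so that}\qquad |\Delta_m|=\binom{m+n-1}{n}.
\]
We say that $P$ \textbf{vanishes to order $m$} at $p$ if $D^iP(p)=0$ for all $i\in\Delta_m$. Let $I^m(X)_\ld$ be the space of those $P\in A_\ld$ that vanish to order $m$ at every point of $X$, and put
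\[
\HF^m(X,d)=\dim A_\ld/I^m(X)_\ld.
\]
Finally, $\cl_d^{\ell,m}(Y)$ is the set of points of $k^n$ at which every member of $I^m(Y)_\ld$ vanishes to order $\ell$.

Call a set of pairs $(p,i)\in k^n\times\N^n$ \textbf{independent} if the forms $P\mapsto D^iP(p)$ on $A_\ld$, indexed by these pairs, are linearly independent. The forms indexed by $X\times\Delta_m$ have common kernel $I^m(X)_\ld$. So, as in Lemma \ref{rank},
\begin{equation}\label{multiplicity-rank}
\HF^m(X,d)=\max\{|B| \mid B\subset X\times\Delta_m \text{ is independent}\}.
\end{equation}
If $Y$ is finite and $X\subset\cl_d^{\ell,m}(Y)$, then $I^m(Y)_\ld\subset I^\ell(X)_\ld$ by definition, and therefore
\begin{equation}\label{multiplicity-closure}
\HF^\ell(X,d)\leq\HF^m(Y,d)\leq\binom{m+n-1}{n}|Y|.
\end{equation}

We can now prove \cite[Theorems 6.12 and 6.13]{nie-wang}.

\begin{theorem}\label{multiplicity-bound}
For all $X,Y\subset\F_q^n$,
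\begin{align*}
\HF^\ell(\F_q^n,d)\,|X|&\leq q^n\,\HF^\ell(X,d),\\
\HF^\ell(\F_q^n,d)\,|\cl_d^{\ell,m}(Y)|&\leq q^n\binom{m+n-1}{n}|Y|.
\end{align*}
\end{theorem}

\begin{proof}
Choose an independent set $B\subset\F_q^n\times\Delta_\ell$ of size $\HF^\ell(\F_q^n,d)$, and put $B+t=\{(p+t,i)\mid(p,i)\in B\}$. If $P(x)=Q(x-t)$, then $D^iP(p+t)=D^iQ(p)$. Hence $B+t$ is independent, as in the proof of Theorem \ref{size-bound}. Each element of $B$ is carried into $X\times\Delta_\ell$ by exactly $|X|$ translations, so \eqref{multiplicity-rank} gives
\[
|B|\,|X|=\sum_{t\in\F_q^n}|(B+t)\cap(X\times\Delta_\ell)|\leq q^n\,\HF^\ell(X,d).
\]
This is the first inequality. For the second, take $X=\cl_d^{\ell,m}(Y)$ and use \eqref{multiplicity-closure}.
\end{proof}

\section{Product Sets}\label{products}

In this last section $k$ is any field, and $\F_q^n$ is replaced by $E=E_1\times\dots\times E_n$, where $E_j\subset k$ is finite of size $s_j\geq1$. Translations need not preserve $E$, so we shift each $E_j$ cyclically instead. Such shifts may destroy the independence of an arbitrary set, but Newton interpolation supplies one set for which they do not.

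A \textbf{cyclic listing} of $E$ is a map $e\colon\N^n\to E$ of the form $e(a)=(e_1(a_1),\dots,e_n(a_n))$, where $e_j(u)=e_j(v)$ if and only if $u\equiv v\pmod{s_j}$. Put
\[
\varphi(a)=\bigl(\floor{a_1/s_1},\dots,\floor{a_n/s_n}\bigr),\qquad
R=\{a\in\N^n\mid |a|\leq d,\ |\varphi(a)|<\ell\}.
\]
The set $R$ also occurs in \cite{nie-wang}, as a set of exponents of monomials. Here it indexes interpolation conditions. The next lemma is a form of classical interpolation on lower sets (see \cite{dyn-floater}), and we include its proof.

\begin{lemma}\label{newton}
Let $e$ be a cyclic listing of $E$.
\begin{enumerate}
\item We have $\HF^\ell(E,d)\leq|R|$.
\item The pairs $(e(a),\varphi(a))$ with $a\in R$ form an independent set of size $|R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\N^n$, define
\[
N_b=\prod_{j=1}^n N_{b,j},\qquad N_{b,j}=\prod_{0\leq u<b_j}\bigl(x_j-e_j(u)\bigr).
\]

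For (1), note that $N_b$ is $x_1^{b_1}\cdots x_n^{b_n}$ plus terms of lower degree, so the $N_b$ with $|b|\leq d$ span $A_\ld$. Every element of $E_j$ is a root of $N_{b,j}$ of multiplicity at least $\floor{b_j/s_j}$. Thus $N_b$ vanishes to order $\ell$ on $E$ when $|\varphi(b)|\geq\ell$, and so the $N_b$ with $b\in R$ span $A_\ld/I^\ell(E)_\ld$.

For (2), note that the multiplicity of $e_j(a_j)$ as a root of $N_{b,j}$ is exactly $\floor{a_j/s_j}$ if $b_j=a_j$, and is larger if $b_j>a_j$. Therefore
\[
D^{\varphi(a)}N_b(e(a))=\prod_{j=1}^n D^{\floor{a_j/s_j}}N_{b,j}(e_j(a_j))
\]
is nonzero if $b=a$, and is zero if $b_j>a_j$ for some $j$. The latter holds whenever $b\neq a$ and $|b|\geq|a|$. So when $R$ is ordered by increasing $|a|$, these numbers form a triangular matrix with nonzero diagonal, whose rows are linearly independent.
\end{proof}

\begin{theorem}\label{product-bound}
For all $X,Y\subset E$,
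\begin{align*}
\HF^\ell(E,d)\,|X|&\leq |E|\,\HF^\ell(X,d),\\
\HF^\ell(E,d)\,|\cl_d^{\ell,m}(Y)\cap E|&\leq |E|\binom{m+n-1}{n}|Y|.
\end{align*}
In particular, $\HF(E,d)\,|\cl_d(Y)\cap E|\leq|E|\,|Y|$.
\end{theorem}

\begin{proof}
Fix a cyclic listing $e$, and let $T=\prod_j\{0,\dots,s_j-1\}$. For each $t\in T$, the map $a\mapsto e(a+t)$ is again a cyclic listing. By Lemma \ref{newton}(2) and \eqref{multiplicity-rank}, at most $\HF^\ell(X,d)$ elements $a\in R$ satisfy $e(a+t)\in X$. For each $a$, the map $t\mapsto e(a+t)$ is a bijection from $T$ to $E$. Hence
\[
|R|\,|X|=\sum_{t\in T}|\{a\in R\mid e(a+t)\in X\}|\leq|E|\,\HF^\ell(X,d),
\]
and Lemma \ref{newton}(1) gives the first inequality. For the second, take $X=\cl_d^{\ell,m}(Y)\cap E$ and use \eqref{multiplicity-closure}. The last claim is the case $\ell=m=1$.
\end{proof}

We remark that the intersection with $E$, which is left implicit in \cite{nie-wang}, cannot be omitted. If $n=1$, $d=0$ and $Y=E=\{0\}$, then $\cl_d(Y)=k$, while $\HF(E,d)=|E|\,|Y|=1$.

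\end{document}
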